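\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\h}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\env}{\mathit{env}}
\newcommand{\qv}{\mathit{qv}}
\newcommand{\qbv}{\mathit{qbv}}
\newcommand{\qVar}{\mathit{qVar}}
\newcommand{\nil}{\mathbf{nil}}
\newcommand{\iif}{\mathbf{if}}
\newcommand{\then}{\mathbf{then}}
\newcommand{\Init}{\mathit{Init}}
\newcommand{\go}{\mathit{go}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\test}{\mathit{test}}
\newcommand{\tq}{\widetilde{q}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
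\newcommand{\cf}[2]{\langle #1,#2\rangle}
\newcommand{\rto}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\srto}[1]{\stackrel{#1}{\longmapsto}}
\newcommand{\define}{\stackrel{\mathrm{def}}{=}}
\newcommand{\Ack}{\textsc{Ackermann}}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Symbolic bisimulation for quantum processes:\\ quantum input, silent actions, and decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Open bisimilarity of quantum processes quantifies over all initial states and, at every step, over all operations of the environment. The symbolic bisimulation of Feng, Deng and Ying addresses the first quantifier for strong bisimilarity, and the second for processes without quantum input. We eliminate both quantifiers for all processes of the calculus qCCS, in the strong and in the weak case: open bisimilarity equals ground bisimilarity in a symbolic semantics that supplies every input with half of a fresh Bell pair. We then settle the decision problem for finite-control processes, with recursion and quantum input. Strong open bisimilarity is decidable and Ackermann-complete, and for processes holding at most $n$ qubits it lies at level $\Theta(4^n)$ of the fast-growing hierarchy. Weak open bisimilarity is $\Sigma^1_1$-complete, even for one qubit.
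\end{abstract}

\section{Introduction}

A behavioural equivalence for quantum processes has to take into account that a process may be entangled with its environment. For qCCS, a quantum version of value-passing CCS, Feng, Duan and Ying~\cite{FDY11} found a bisimilarity that is preserved by parallel composition. Deng and Feng~\cite{DF11} then introduced open bisimulation, and showed that its weak form captures reduction barbed congruence. Its definition ranges over two continua: the initial quantum states, and the super-operators that the environment may apply between two steps.

Feng, Deng and Ying~\cite{FDY14} proposed to replace states by the super-operators that a process performs. Their main theorem states that the resulting symbolic bisimilarity is strong open bisimilarity. This leaves three problems. First, symbolic bisimulation still ranges over the operations of the environment. These are removed only for processes without quantum input, and an algorithm for the general case is described there as seemingly hopeless. Second, weak bisimilarity is left open, because transitions weighted by super-operators are not left-decomposable. Third, the algorithm needs a finite symbolic transition graph, which already fails for a loop that rotates a qubit by an irrational multiple of $\pi$.

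Later work treats related special cases. Qin, Deng and Du~\cite{QDD20} check strong and weak ground bisimilarity from a given initial state. Ardeshir-Larijani, Gay and Nagarajan~\cite{AGN14} check protocols with functional behaviour on a spanning set of inputs. Ceragioli et al.~\cite{CGLT24} capture the behaviour on all states by effect-weighted transitions, for a minimal process algebra. For a scheduler-based bisimilarity in the calculus lqCCS, the same authors~\cite{CGLT26} show that closure under super-operators cannot be omitted in general, and identify a decidable class for which it can.

This paper answers the three problems for qCCS. We obtain
\begin{itemize}
\item a symbolic bisimulation that quantifies over neither states nor super-operators, and coincides with open bisimulation for all processes, in both the strong and the weak case. Moreover, two processes are open bisimilar as soon as they are ground bisimilar in one explicit state (Theorem~\ref{thm:main});
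\item an algorithm for strong open bisimilarity of finite-control processes, which allows recursion, quantum input and real-valued classical input (Theorem~\ref{thm:alg});
\item a matching lower bound: the problem is \Ack-complete, and for $n$ qubits its level in the fast-growing hierarchy is $\Theta(4^n)$ (Theorem~\ref{thm:strong});
\item the $\Sigma^1_1$-completeness of weak open bisimilarity for the same class, even with one qubit (Theorem~\ref{thm:weak}). Without recursion it is decidable (Proposition~\ref{prop:finite}).
\end{itemize}

Several ingredients are borrowed. The coincidence theorem rests on Choi's representation of super-operators~\cite{Ch75} and on post-selected teleportation~\cite{BB93}. Benedikt et al.~\cite{BDSW17} matched chains of polynomial ideals against reset counters in their study of polynomial automata, and Jan\v{c}ar~\cite{Ja14} used reset counters to bound the complexity of a bisimilarity from below. Both of our reductions use Defender's forcing, with which Jan\v{c}ar and Srba~\cite{JS08} obtained $\Sigma^1_1$-completeness results for classical systems. The encoding of arbitrary matrices in noisy channels follows Wolf, Cubitt and P\'erez-Garc\'ia~\cite{WCP11}.

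Sections~2 and~3 fix notation and recall qCCS. Section~4 develops the symbolic semantics and proves the coincidence theorem. The algorithm is given in Section~5 and the lower bounds in Section~6. Section~7 lists what remains open.

\section{Preliminaries}

\subsection{Registers and super-operators}

Let $\qVar=\{q_1,q_2,\dots\}$ be the set of quantum variables. For $X\subseteq\qVar$, the Hilbert space $\h_X$ has an orthonormal basis indexed by the maps $X\to\{0,1\}$ with finitely many $1$'s. Thus $\h_{X\cup Y}=\h_X\otimes\h_Y$ for disjoint $X$ and $Y$. We put $\h=\h_{\qVar}$ and $\overline X=\qVar\setminus X$. A \emph{state} on $X$ is a density operator on $\h_X$.

A \emph{super-operator} from $X$ to $Y$ is a map $\rho\mapsto\sum_kF_k\rho F_k^\dag$, where $F_k:\h_X\to\h_Y$ and $\sum_kF_k^\dag F_k$ is bounded. It is \emph{trace-preserving} if this sum is the identity; in general we allow it to increase the trace. It acts on a larger register by tensoring with the identity. Super-operators on disjoint sets of qubits commute.

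\begin{lemma}[Teleportation]\label{lem:tele}
Let $\cF$ be a super-operator from a finite set $Y$ to $Z$. Let $a,b\notin Y$ be distinct, with $a\in Z$, and let $\psi$ be an entangled pure state on $\{a,b\}$. There is a super-operator $\cF'$ from $Y\cup\{b\}$ to $Z\setminus\{a\}$ such that $\cF'(J\otimes\psi)=\cF(J)$ for every operator $J$ on $Y$ and any auxiliary qubits.
\end{lemma}
\begin{pf}
The coefficient matrix of $\ket\psi$ is invertible. So there are functionals $\bra{\beta_0},\bra{\beta_1}$ on $\h_b$ with $\bra{\beta_i}\psi\rangle=\ket i_a$. Write the Kraus operators of $\cF$ as $F_k=\sum_i\ket i_a\otimes F_{k,i}$, and give $\cF'$ the Kraus operators $F'_k=\sum_iF_{k,i}\otimes\bra{\beta_i}$. Then $(I_a\otimes F'_k)(\ket\xi\otimes\ket\psi)=F_k\ket\xi$ for all $\ket\xi\in\h_Y$.
\end{pf}

\subsection{Fast-growing complexity}

Let $F_0(x)=x+1$, $F_{k+1}(x)=F_k^{x+1}(x)$ and $F_\omega(x)=F_x(x)$. Let $\mathfrak F_k$ be the level of the Grzegorczyk hierarchy generated by $F_k$, so that $\mathfrak F_2$ consists of the elementary functions. For $3\le k\le\omega$, the class $\mathbf F_k$ contains the problems decidable in time $F_k(p(s))$ on inputs of size $s$, for some $p\in\bigcup_{j<k}\mathfrak F_j$. Hardness refers to reductions in the same union. These classes are closed under complement, and \Ack\ is $\mathbf F_\omega$; see~\cite{Sch16}.

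A sequence $v_0,v_1,\dots$ in $\mathbb N^k$ is \emph{bad} if there are no $l<m$ with $v_l\le v_m$ componentwise. Let $\Lambda_k(t)$ be the greatest length of a bad sequence in which all entries of $v_m$ are below $(m+t+2)^{m+t+2}$.

\begin{theorem}[\cite{FFSS11,Sch16}]\label{thm:dickson}
For fixed $k$, the function $\Lambda_k$ is bounded by a function in $\mathfrak F_{k+1}$. There is a primitive recursive $p$ with $\Lambda_k(t)\le F_\omega(p(k+t))$ for all $k$ and $t$.
\end{theorem}

A \emph{counter machine} has finitely many locations and finitely many counters over $\mathbb N$. It starts at a location $l_0$ with all counters zero. Each edge between locations operates on one counter. It may \emph{increment} it, \emph{decrement} it (if positive), \emph{reset} it to zero, \emph{test} that it is zero, or \emph{guess}, that is, add an arbitrary natural number to it.

\begin{theorem}\label{thm:machines}
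\begin{enumerate}
\item For machines with increments, decrements and resets, reachability of a given location is \Ack-hard~\cite{Sc10}, and is $\mathbf F_k$-hard for each fixed number $k\ge4$ of counters~\cite{Sch19}.
\item For machines with increments, decrements, zero tests and guesses, the existence of an infinite run is $\Sigma^1_1$-hard.
\end{enumerate}
\end{theorem}

In~\cite{Sch19}, item (1) is stated for lossy counter machines. The two forms are equivalent, since a lossy zero test acts as a reset and a lossy machine reaches a configuration whenever it covers it. Item (2) is the $\Sigma^1_1$-hardness of deciding whether a recursive tree has an infinite branch~\cite{Ro67}: the machine guesses the branch node by node, and stops if it leaves the tree.

\section{qCCS: Syntax and Semantics}

We recall the calculus and its bisimulations from~\cite{FDY11,DF11}.

\subsection{Syntax}

Terms and prefixes are given by
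\begin{align*}
t&::=\nil\mid A(\widetilde e,\tq)\mid\gamma.t\mid t+t\mid t\|t\mid t\backslash L\mid t[f]\mid\iif\ b\ \then\ t,\\
\gamma&::=\tau\mid c?x\mid c!e\mid\mathsf c?q\mid\mathsf c!q\mid\cE[\tq]\mid M[\tq;x].
\end{align*}
Here $c$ is a classical channel, $\mathsf c$ a quantum channel, $e$ a real-valued expression and $b$ a boolean expression. The super-operator $\cE$ is trace-preserving, and $M=\sum_i\lambda_iE_i$ is a projective measurement. Inputs bind $x$ or $q$, measurements bind $x$, and terms are taken up to renaming of bound variables.

The finite set of free quantum variables of $t$ is $\qv(t)$; in particular $\qv(\nil)=\emptyset$ and $\qv(A(\widetilde e,\tq))=\tq$. One requires $q\notin\qv(t)$ in $\mathsf c!q.t$, and $\qv(t)\cap\qv(u)=\emptyset$ in $t\|u$. Each constant has an equation $A(\widetilde x,\tq)\define t$ whose free variables are among the parameters. A \emph{process} is a term without free classical variables.

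\subsection{Transitional semantics}

The actions are $\tau$, $c?v$, $c!v$, $\mathsf c?r$ and $\mathsf c!r$, with $v\in\mathbb R$ and $r\in\qVar$. We put $\qbv(\mathsf c?r)=\{r\}$, and $\qbv(\alpha)=\emptyset$ for the other actions.

It is convenient to separate the part of a transition that does not depend on the state. A \emph{move} has the form $P\rto\alpha(\cA_i,P_i)_{i\in I}$, where $I$ is finite and the $\cA_i$ are super-operators. We write $P\rto\alpha P'$ for a move with one branch and the identity super-operator. With $v$ denoting the value of $e$ in the output rule, the prefixes have the moves
\begin{gather*}
\tau.P\rto\tau P,\qquad c?x.t\rto{c?v}t\{v/x\},\qquad c!e.P\rto{c!v}P,\qquad \mathsf c!q.P\rto{\mathsf c!q}P,\\
\mathsf c?q.P\rto{\mathsf c?r}P\{r/q\}\quad\text{if }r\notin\qv(\mathsf c?q.P),\\
\cE[\tq].P\rto\tau(\cE_{\tq},P),\qquad M[\tq;x].t\rto\tau\bigl(\rho\mapsto (E_i)_{\tq}\,\rho\,(E_i)_{\tq},\ t\{\lambda_i/x\}\bigr)_i.
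\end{gather*}
The other constructs follow the rules of value-passing CCS, applied to every branch. Matching inputs and outputs synchronise to $\tau$. A move of $P$ with action $\alpha$ is inherited by $P\|Q$ only if $\qbv(\alpha)\cap\qv(Q)=\emptyset$. Rule induction gives the following facts.

\begin{lemma}\label{lem:moves}
If $P\rto\alpha(\cA_i,P_i)_{i\in I}$, then every $\cA_i$ acts on $\qv(P)$, the sum $\sum_i\cA_i$ is trace-preserving, and $\qv(P_i)\subseteq\qv(P)\cup\qbv(\alpha)$. Permutations of $\qVar$ map moves to moves.
\end{lemma}

A \emph{configuration} with \emph{register} $X$ is a pair $\cC=\cf P\rho$, where $\qv(P)\subseteq X$ and $\rho$ is a state on $X$. It is \emph{global} if $X=\qVar$. Each move $P\rto\alpha(\cA_i,P_i)_{i\in I}$ with $\qbv(\alpha)\subseteq X$ gives a transition to a probability distribution,
\[
\cf P\rho\ \srto\alpha\ \sum_{i:\,p_i>0}p_i\,\cf{P_i}{\cA_i(\rho)/p_i},\qquad p_i=\tr\,\cA_i(\rho).
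\]
On global configurations this is the usual semantics. We put $\qv(\cC)=\qv(P)$ and $\env(\cC)=\tr_{\qv(P)}\rho$. We write $\cC\doteq\cD$ if $\cC$ and $\cD$ have the same register, the same $\qv$ and the same $\env$.

\subsection{Open bisimulation}

A relation $\cR$ is lifted to finitely supported distributions as follows: $\sum_ip_i\cC_i\mathrel\cR\sum_jp'_j\cD_j$ holds if some nonnegative matrix with row sums $p_i$ and column sums $p'_j$ is supported on the pairs with $\cC_i\mathrel\cR\cD_j$. This does not depend on how the two distributions are presented. For an equivalence $\cR$, it says that they give equal mass to each class.

An \emph{$\alpha$-step} leads from $\sum_ip_i\cC_i$ to $\sum_ip_i\mu_i$, where $\cC_i\srto\alpha\mu_i$ for each $i$ and the $\cC_i$ need not be distinct. A \emph{silent step} is a $\tau$-step in which $\mu_i=\cC_i$ is also allowed. A \emph{strong $\alpha$-response} of $\cD$ is a distribution $\nu$ with $\cD\srto\alpha\nu$. A \emph{weak $\alpha$-response} is a distribution reached from $\cD$ by finitely many silent steps together with, if $\alpha\ne\tau$, exactly one $\alpha$-step. We say that $\cD$ \emph{answers $\cC$ on $\alpha$ within $\cR$} if, whenever $\cC\srto\alpha\mu$, there is an $\alpha$-response $\nu$ of $\cD$ with $\mu\mathrel\cR\nu$.

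Every notion below has a strong and a weak version, according to the responses used. We write $\sim$ for the strong version, $\approx$ for the weak version, and $\asymp$ for either.

\begin{definition}
Let $\cR$ be a symmetric relation on global configurations, contained in $\doteq$. It is a \emph{ground bisimulation} if $\cC\mathrel\cR\cD$ implies that $\cD$ answers $\cC$ on every action within $\cR$. It is an \emph{open bisimulation} if $\cC\mathrel\cR\cD$ implies that $\cE(\cD)$ answers $\cE(\cC)$ on every action within $\cR$, for every trace-preserving $\cE$ on $\overline{\qv(\cC)}$.
\end{definition}

The largest such relations are denoted by $\asymp_g$ and $\asymp_o$. For processes, $P\asymp_oQ$ means that $\cf P\rho\asymp_o\cf Q\rho$ for all states $\rho$ on $\qVar$. Terms with free classical variables are compared under all evaluations, or under those satisfying a given boolean.

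\section{Symbolic bisimulation}

\subsection{Symbolic transitional semantics}

A \emph{snapshot} is a configuration with a finite register. A \emph{supply} assigns to each finite $X\subseteq\qVar$ two distinct variables $a_X,b_X\notin X$ and an entangled pure state $\psi_X$ on them. The \emph{standard supply} takes the first two variables outside $X$ and the Bell state $(\ket{00}+\ket{11})/\sqrt2$.

Let $\fs=\cf PJ$ be a snapshot with register $X$. An action $\alpha$ is \emph{admissible} at $\fs$ if $\qbv(\alpha)\subseteq\qv(P)\cup\{a_X\}$. For such $\alpha$ we put
\[
\fs^\alpha=\cf P{J^\alpha},\qquad
J^\alpha=\begin{cases}J\otimes\psi_X&\text{if }\qbv(\alpha)=\{a_X\},\\ J&\text{otherwise.}\end{cases}
\]
The \emph{symbolic $\alpha$-transitions} of $\fs$ are the $\alpha$-transitions of $\fs^\alpha$. So the only qubit that the environment ever provides is half of a new entangled pair.

\begin{definition}\label{def:sym}
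A symmetric relation $\cS$ on snapshots, contained in $\doteq$, is a \emph{symbolic bisimulation} if $\fs\mathrel\cS\fu$ implies that $\fu^\alpha$ answers $\fs^\alpha$ on $\alpha$ within $\cS$, for every admissible $\alpha$. The largest one is denoted by $\asymp_s$.
\end{definition}

A \emph{test state} $J_V$ for a finite set $V$ is a tensor product of entangled pure two-qubit states, each joining a qubit of $V$ to its own partner outside $V$. The standard choice uses Bell states. We write $P\asymp_sQ$ if $\qv(P)=\qv(Q)=V$ and $\cf P{J_V}\asymp_s\cf Q{J_V}$.

With the standard choices, the state in a reachable snapshot is the normalised Choi operator of the super-operator performed so far, from the initial and received qubits to the held and released ones. A snapshot thus describes a super-operator, as in~\cite{FDY14}. However, the weights of transitions are now numbers, so the ordinary weak transitions apply. Unlike~\cite{FDY14,HL95}, we instantiate classical data; most general booleans are recovered in Theorem~\ref{thm:alg}.

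\begin{example}\rm
Let $\mathit{Set}^0$ reset a qubit to $\ket0$, let $\mathcal I$ and $\mathcal X$ be the identity and the bit flip, and let $M$ measure in the computational basis. Consider
\[
P=\mathit{Set}^0[q].\mathcal I[q].\nil,\qquad
Q=M[q;x].(\iif\ x=0\ \then\ \mathcal I[q].\nil+\iif\ x=1\ \then\ \mathcal X[q].\nil).
\]
Start with a Bell state on $q$ and a partner. The first step of $Q$ leaves the partner in state $\ket0$ or $\ket1$, whereas under $P$ the partner stays in state $I/2$. So $P$ and $Q$ are neither symbolically nor open bisimilar.

The arXiv version of~\cite{FDY14} declares this pair bisimilar (Example~3.3 there). Its symbolic rule records a measurement outcome by resetting the measured qubits, which omits the collapse of their entangled partners. Our snapshots retain this collapse, and we use no theorem of~\cite{FDY14}.
\end{example}

\subsection{Connection of symbolic and open bisimulations}

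In this subsection the supply and the test states are arbitrary.

\begin{lemma}\label{lem:complete}
If $P\asymp_oQ$, then $P\asymp_sQ$.
\end{lemma}
\begin{pf}
For a snapshot $\fs$, let $\fs^\circ$ be the global configuration in which all qubits outside its register are set to $\ket0$. Let $\fs\mathrel\cS\fu$ if $\fs$ and $\fu$ have the same register and $\fs^\circ\asymp_o\fu^\circ$. Then $\cS$ is symmetric and contained in $\doteq$.

Let $\fs\mathrel\cS\fu$, with register $X$, and let $\alpha$ be admissible. There is a trace-preserving $\cE$ on $\overline X$ with $\cE(\fs^\circ)=(\fs^\alpha)^\circ$ and $\cE(\fu^\circ)=(\fu^\alpha)^\circ$: either the identity, or a unitary that prepares $\psi_X$ from $\ket{00}$. Hence $(\fu^\alpha)^\circ$ answers $(\fs^\alpha)^\circ$ on $\alpha$ within $\asymp_o$. By Lemma~\ref{lem:moves}, all moves involved act inside the register of $\fs^\alpha$. So padding puts the $\alpha$-transitions and $\alpha$-responses of $\fs^\alpha$ and $\fu^\alpha$ in bijection with those of the padded configurations. Thus $\fu^\alpha$ answers $\fs^\alpha$ within $\cS$. Finally, $\cS$ relates $\cf P{J_V}$ and $\cf Q{J_V}$.
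\end{pf}

For the converse we apply super-operators that need not preserve the trace. Let $W\subseteq X$ be finite and let $\cF$ be a super-operator from $X\setminus W$ to $\overline W$. For a snapshot $\fs=\cf PJ$ with register $X$ and $\qv(P)\subseteq W$, and for a distribution $\mu$ of such snapshots, put
\[
w(\fs)=\tr\,\cF(J),\qquad \cF(\fs)=\cf P{\cF(J)/w(\fs)},\qquad
\cF(\mu)=\sum_{\fs:\,w(\fs)>0}\mu(\fs)\,w(\fs)\,\cF(\fs).
\]
We leave $\cF(\fs)$ undefined when $w(\fs)=0$.

\begin{lemma}\label{lem:post}
Suppose that $w(\fs)=1$ and $\qbv(\alpha)\subseteq W$.
\begin{enumerate}
\item The $\alpha$-transitions of $\cF(\fs)$ lead exactly to the distributions $\cF(\mu)$ with $\fs\srto\alpha\mu$.
\item If $\nu$ is an $\alpha$-response of $\fs$, then $\cF(\nu)$ is an $\alpha$-response of $\cF(\fs)$.
\end{enumerate}
Moreover, any two snapshots as above with $\fs_1\doteq\fu_1$ satisfy $w(\fs_1)=w(\fu_1)$.
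\end{lemma}
\begin{pf}
Let $\fs_1=\cf PJ$ have $\qv(P)\subseteq W$, and let a move $(\cA_i,P_i)_i$ of $P$ give a transition from $\fs_1$ to $\mu$. The $\cA_i$ act inside $W$, so they commute with $\cF$. Therefore $\cF(\mu)$ gives the $i$th branch the weight $\tr\,\cA_i\cF(J)$ and the state $\cA_i\cF(J)$, normalised. If $w(\fs_1)>0$, then $\cF(\mu)$ is $w(\fs_1)$ times the target of the same move from $\cF(\fs_1)$. If $w(\fs_1)=0$, then $\cF(\mu)=0$. This proves (1).

By linearity, $\cF$ also maps $\alpha$-steps to $\alpha$-steps and silent steps to silent steps, and the total mass of the image stays $1$. All snapshots on the way have $\qv\subseteq W$ by Lemma~\ref{lem:moves}. This proves (2). Lastly, $w(\fs_1)$ depends only on $\tr_WJ$, which is a partial trace of $\env(\fs_1)$.
\end{pf}

\begin{lemma}\label{lem:sound}
If $P\asymp_sQ$, then $P\asymp_oQ$.
\end{lemma}
\begin{pf}
Consider the pairs $(\cF(\fs),\cF(\fu))$ such that $\fs\asymp_s\fu$, with register $X$ and $V=\qv(\fs)$, and $\cF$ is a super-operator from $X\setminus V$ to $\overline V$ with $w(\fs)=w(\fu)=1$. Let $\cR$ consist of these pairs and their images under permutations of $\qVar$. We show that $\cR$ is an open bisimulation. By Lemma~\ref{lem:moves}, it suffices to check the pairs $(\cF(\fs),\cF(\fu))$ themselves.

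The relation is symmetric. It is contained in $\doteq$, since $\env(\cF(\fs))=\cF(\env(\fs))$. A trace-preserving $\cE$ on $\overline V$ only replaces $\cF$ by $\cE\cF$. So it remains to show that $\cF(\fu)$ answers $\cF(\fs)$ on each action $\alpha$ within $\cR$.

Suppose that $\alpha=\mathsf c?r$ with $r\notin V$. The transposition of $r$ and $a_X$ fixes both processes, preserves $\cR$, and replaces $\cF$ by another map of the same kind. We may therefore assume $r=a_X$. Put $W=V\cup\{a_X\}$. Lemma~\ref{lem:tele} gives a super-operator $\cF'$ from $(X\setminus V)\cup\{b_X\}$ to $\overline W$ such that
\begin{equation}\label{eq:factor}
\cF(\fs)=\cF'(\fs^\alpha),\qquad\cF(\fu)=\cF'(\fu^\alpha).
\end{equation}
For every other $\alpha$, equation~\eqref{eq:factor} holds with $W=V$ and $\cF'=\cF$. In both cases $\alpha$ is admissible and $\qbv(\alpha)\subseteq W$.

By Lemma~\ref{lem:post}(1), an $\alpha$-transition of $\cF(\fs)$ leads to some $\cF'(\mu)$ with $\fs^\alpha\srto\alpha\mu$. There is an $\alpha$-response $\nu$ of $\fu^\alpha$ with
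\[
\mu=\sum_lp_l\,\fs_l,\qquad\nu=\sum_lp_l\,\fu_l,\qquad\fs_l\asymp_s\fu_l .
\]
By Lemma~\ref{lem:post}, $\cF'(\nu)$ is an $\alpha$-response of $\cF(\fu)$, and $\fs_l$ and $\fu_l$ have the same weight $w_l$ under $\cF'$. If $w_l>0$, then $\cF'(\fs_l)\mathrel\cR\cF'(\fu_l)$, as witnessed by $\cF'/w_l$ tensored with the identity on $W\setminus\qv(\fs_l)$. The weights $p_lw_l$ now show that $\cF'(\mu)\mathrel\cR\cF'(\nu)$. Hence $\cR$ is an open bisimulation.

Now let $V=\qv(P)=\qv(Q)$ and let $\rho$ be any state on $\qVar$. Start from the super-operator $1\mapsto\rho$ on the empty register, and apply Lemma~\ref{lem:tele} once for each qubit of $V$. This gives $\cF$ with $\cF(J_V)=\rho$. So $\cf P\rho\mathrel\cR\cf Q\rho$.
\end{pf}

One global state can hold all the entangled pairs that are ever needed. Partition $\qVar$ into pairs $\{a_k,b_k\}$, $k\ge1$, with $V=\{a_1,\dots,a_{|V|}\}$. Let $\omega_V$ be the pure state $\bigotimes_k\psi_k$, where
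\[
\ket{\psi_k}=\sqrt{1-4^{-k}}\,\ket{00}+2^{-k}\ket{11}\quad\text{on }\{a_k,b_k\}.
\]
The product converges in $\h$ because $\sum_k4^{-k}<\infty$. We can now state the main result of this section.

\begin{theorem}\label{thm:main}
Let $P$ and $Q$ be any qCCS processes with $\qv(P)=\qv(Q)=V$. In both the strong and the weak case, the following are equivalent:
\begin{enumerate}
\item $P\asymp_oQ$;
\item $\cf P\rho\asymp_g\cf Q\rho$ for every state $\rho$;
\item $\cf P{\omega_V}\asymp_g\cf Q{\omega_V}$;
\item $P\asymp_sQ$.
\end{enumerate}
In particular, (4) does not depend on the supply or on the test state.
\end{theorem}
\begin{pf}
Lemmas~\ref{lem:complete} and~\ref{lem:sound} give (1)$\Leftrightarrow$(4), and (1)$\Rightarrow$(2)$\Rightarrow$(3) is immediate. Assume (3). Let $X_m$ be the union of the first $m$ pairs, and choose a supply that assigns $a_{m+1},b_{m+1},\psi_{m+1}$ to $X_m$. For a snapshot $\fs$ with register $X_m$, redefine $\fs^\circ$ by padding with $\bigotimes_{k>m}\psi_k$. Now $(\fs^\alpha)^\circ=\fs^\circ$ for every admissible $\alpha$. So the proof of Lemma~\ref{lem:complete} goes through with $\cE$ the identity, and shows that $\fs^\circ\asymp_g\fu^\circ$ defines a symbolic bisimulation on snapshots with a common register $X_m$. It relates $P$ and $Q$ in the test state $\bigotimes_{k\le|V|}\psi_k$. Lemma~\ref{lem:sound} gives (1).
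\end{pf}

For terms with free classical variables, the theorem applies to each evaluation.

\section{An algorithm for strong open bisimulation}

From now on we use the standard supply and test states. Classical computation has to be restricted, since arithmetic, or parallel composition and restriction under recursion, can simulate Turing machines.

\begin{definition}
A \emph{finite-control instance} consists of two terms and finitely many defining equations, such that
\begin{enumerate}
\item right-hand sides contain no parallel composition, restriction or relabelling, and every constant in them occurs under a prefix;
\item data expressions are variables or rationals, guards are boolean combinations of comparisons, and measurement outcomes are rational;
\item super-operators and measurements are given by matrices of algebraic numbers.
\end{enumerate}
\end{definition}

Fix an instance of size $s$. A \emph{symmetry} consists of a permutation of $\qVar$ and an increasing bijection of $\mathbb R$ that fixes the rationals occurring in the instance. Symmetries map moves to moves. Let $\cP$ be the least set of processes that contains the evaluations of the two terms and is closed under moves and symmetries. The \emph{width} of the instance is $n=\max_{P\in\cP}|\qv(P)|$. All snapshots in this section have their process in $\cP$.

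A move creates no parallel composition, restriction or relabelling, and it replaces a component free of these by a substitution instance of a subterm of the input. So processes in $\cP$ have $O(s^2)$ symbols, counting each numeral and variable as one. In particular $n=O(s^2)$. It also follows that there are bounds $h$ and $\beta$, elementary in $s$, with the following properties.
\begin{itemize}
\item Call $(P,Q,X)$ \emph{small} if $P,Q\in\cP$, $\qv(P)=\qv(Q)\subseteq X$ and $|X\setminus\qv(P)|\le1$. The small triples form at most $h$ orbits under symmetries. Indeed, an orbit is determined by the syntax, the equalities between variables, and the order of the numerals.
\item A process in $\cP$ has at most $\beta$ moves with a given action, each with at most $\beta$ branches.
\end{itemize}

Define approximants as follows. Let $\sim_0$ be $\doteq$. Let $\fs\sim_{m+1}\fu$ if $\fs\doteq\fu$ and, for each admissible $\alpha$, the snapshots $\fs^\alpha$ and $\fu^\alpha$ strongly answer each other on $\alpha$ within $\sim_m$. These form a decreasing sequence of equivalences containing $\sim_s$. They are invariant under symmetries and do not depend on the names $a_X,b_X$ given to the new Bell pairs. This follows by induction on $m$, since a renaming of a register can be extended to match up the new names.

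Registers grow without bound along symbolic transitions, so there may be infinitely many reachable snapshots. We show that the approximants stabilise nevertheless. The first step is to compress the environment.

\begin{lemma}\label{lem:compress}
Let $\fs=\cf PJ$ and $\fu=\cf QK$ have the same register and the same $\qv$. There are snapshots $\fs'=\cf P{J'}$ and $\fu'=\cf Q{K'}$, with a register $X'$ such that $(P,Q,X')$ is small, for which $\fs\sim_m\fu\iff\fs'\sim_m\fu'$ for all $m$.
\end{lemma}
\begin{pf}
Let $Y$ be the part of the register outside $\qv(P)$. We may assume that it contains some $e$. For a Hermitian $A$ on $\h_Y$ with $0<A<I$, consider the trace-preserving super-operator from $Y$ to $\{e\}$ given by
\[
\cF_A(\rho)=\tr(A\rho)\,\ket0\bra0+\tr((I-A)\rho)\,\ket1\bra1 .
\]
Admissible actions never bring a qubit of $Y$ into a process. So, if new Bell pairs get the same names on both sides, $\cF_A$ commutes with all symbolic transitions from $\fs$, $\fu$ and their descendants. It does not change their probabilities.

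Let $\fs_1$ and $\fu_1$ be descendants with the same register and the same $\qv$, and put $\Delta=\env(\fs_1)-\env(\fu_1)$. Only countably many $\Delta$ occur, because each state is obtained by a finite sequence of operations from a countable set. If $\Delta\ne0$, the Hermitian $A$ with $\tr_Y((A\otimes I)\Delta)=0$ form a proper subspace. Countably many proper subspaces do not cover the open set $0<A<I$, so we can choose $A$ outside all of them. Then
\[
\fs_1\doteq\fu_1\iff\cF_A(\fs_1)\doteq\cF_A(\fu_1)
\]
for all descendants. By induction on $m$, the same holds with $\sim_m$ in place of $\doteq$. Take $\fs'=\cF_A(\fs)$ and $\fu'=\cF_A(\fu)$.
\end{pf}

For a finite $X$, let $\Pi_X$ be the set of pairs of positive semidefinite operators on $\h_X$. It lies in a real vector space of dimension $2\cdot4^{|X|}$. A subset of $\Pi_X$ has \emph{degree at most $d$} if it is the set of common zeros in $\Pi_X$ of a family of real polynomials of degree at most $d$. Arbitrary intersections and linear preimages preserve such a bound, and finite unions add the bounds.

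Let $O\subseteq\Pi_X$ be the set where $\tr J\cdot\tr K=0$. For $P,Q\in\cP$ with $\qv(P)\cup\qv(Q)\subseteq X$, put
\[
Z_m(P,Q,X)=O\cup\bigl\{(J,K)\in\Pi_X\setminus O:\cf P{J/\tr J}\sim_m\cf Q{K/\tr K}\bigr\}.
\]

\begin{lemma}\label{lem:degree}
The set $Z_m(P,Q,X)$ has degree at most $2c^m$, where $c=1+\beta(2\beta)^{2\beta}$.
\end{lemma}
\begin{pf}
If $\qv(P)\ne\qv(Q)$, the set is $O$. So let both equal $V$. Then $Z_0$ is defined by $\tr K\cdot\tr_VJ=\tr J\cdot\tr_VK$, which has degree $2$.

Assume the bound $d=2c^m$ for all sets $Z_m$. Fix an admissible $\alpha$, a move $(\cA_i,P_i)_{i\in I}$ of $P$ and a move $(\cB_j,Q_j)_{j\in I'}$ of $Q$, both with action $\alpha$. Take $I$ and $I'$ disjoint, and let $X^\alpha$ be the register after the step. For $(J,K)\notin O$, we claim that the two resulting distributions are related by $\sim_m$ if and only if $I\cup I'$ has a partition in which every block $B$ satisfies
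\begin{gather}
\tr K\sum_{i\in B\cap I}\tr\,\cA_i(J^\alpha)=\tr J\sum_{j\in B\cap I'}\tr\,\cB_j(K^\alpha),\label{eq:mass}\\
\bigl(\cA_i(J^\alpha),\cB_j(K^\alpha)\bigr)\in Z_m(P_i,Q_j,X^\alpha)\quad\text{for all }i\in B\cap I,\ j\in B\cap I'.\label{eq:block}
\end{gather}
If the distributions are related, group the branches of positive probability by their $\sim_m$-class, and put the other branches in singleton blocks. Conversely, suppose that a partition is given. By~\eqref{eq:mass}, each block has the same mass $w$ on both sides. If $w>0$, couple its branches $i$ and $j$, of probabilities $p_i$ and $p'_j$, with weight $p_ip'_j/w$. By~\eqref{eq:block}, the pairs of positive weight are related. This proves the claim.

For one partition, the conditions define a set of degree at most $d$, and there are at most $(2\beta)^{2\beta}$ partitions. A given move has at most $\beta$ candidate answers. So the union of $O$ with the set of pairs at which this move is answered has degree at most $2+\beta(2\beta)^{2\beta}d\le cd$. Now $Z_{m+1}$ is the intersection of $Z_0$ with these sets, over all admissible actions and all moves of $P$ and of $Q$.
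\end{pf}

\begin{lemma}\label{lem:stable}
Let the width be at most $n$. Put $k=8\cdot4^n+2$ and $N=\Lambda_k(\max(c,h))$. Then $\sim_N$ equals $\sim_s$.
\end{lemma}
\begin{pf}
If $\sim_m$ equals $\sim_{m+1}$ for some $m\le N$, then $\sim_m$ is a symbolic bisimulation, and we are done. Suppose that this is not so. Number representatives of the orbits of small triples by $\kappa\in\{1,\dots,h\}$. By Lemma~\ref{lem:compress}, for each $m\le N$ there are a number $\kappa_m$ and a point
\[
z_m\in Z_m(\kappa_m)\setminus Z_{m+1}(\kappa_m).
\]
By Lemma~\ref{lem:degree}, some polynomial of degree at most $2c^{m+1}$ vanishes on $Z_{m+1}(\kappa_m)$ but not at $z_m$. It has at most $2\cdot4^{n+1}=k-2$ variables. Fix a monomial order that refines total degree, and choose such a polynomial $f_m$ with the least leading monomial. Let $u_m\in\mathbb N^{k-2}$ be the exponent vector of this monomial, padded with zeros if necessary.

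Suppose that $l<m$, $\kappa_l=\kappa_m$ and $u_l\le u_m$. The polynomial $f_l$ vanishes on $Z_{l+1}(\kappa_m)$, which contains both $Z_{m+1}(\kappa_m)$ and $z_m$. Subtracting a suitable monomial multiple of $f_l$ from $f_m$ lowers the leading monomial, and changes no value on $Z_{m+1}(\kappa_m)$ or at $z_m$. This contradicts the choice of $f_m$.

Hence the vectors $(u_m,\kappa_m,h-\kappa_m)$, for $0\le m\le N$, form a bad sequence in $\mathbb N^k$ of length $N+1$. The entries of the $m$th vector are at most $\max(2c^{m+1},h)$. This contradicts the definition of $N$.
\end{pf}

\begin{theorem}\label{thm:alg}
Strong open bisimilarity of finite-control processes is decidable in \Ack. For instances of width at most $n$, with $n$ fixed, it is in $\mathbf F_{8\cdot4^n+4}$. For terms with free classical variables, one can compute a boolean that holds exactly for the evaluations making the terms bisimilar.
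\end{theorem}
\begin{pf}
Reject if the two processes have different $\qv$. Otherwise, by Theorem~\ref{thm:main} and Lemma~\ref{lem:stable}, it suffices to decide whether $\cf P{J_V}\sim_N\cf Q{J_V}$. Compute $N$ by enumerating bad sequences, and evaluate $\sim_N$ by its recursive definition.

Only finitely many actions have to be tried at each step. By symmetry, a classical input needs just one rational value for each position in the order of the numerals of the current pair and of the instance. All matrices have algebraic entries and act on at most $2n+2N$ qubits. The lifting is checked by trying all partitions, as in Lemma~\ref{lem:degree}. The total time is elementary in $N+s$, and Theorem~\ref{thm:dickson} gives both bounds.

By symmetry again, the answer for an evaluation depends only on how the values of the free variables and the rationals of the instance are ordered. Decide one rational evaluation for each ordering, and return the disjunction of the successful orderings.
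\end{pf}

In the weak case, Theorem~\ref{thm:main} gives an algorithm when there is no recursion.

\begin{prop}\label{prop:finite}
Weak open bisimilarity is decidable for finite-control processes without constants.
\end{prop}
\begin{pf}
Every move reduces the number of prefixes. Weak transitions are linear and left-decomposable~\cite{DF11}. So, by induction on the number of prefixes, the weak $\alpha$-responses of a snapshot form a computable polytope, supported on finitely many snapshots. To decide $\fs\approx_s\fu$, check $\fs\doteq\fu$ and try the same finite set of actions as in Theorem~\ref{thm:alg}, in both directions. Whether a transition can be answered is a linear feasibility problem. It depends on $\approx_s$ only at pairs with fewer prefixes in total, which are decided recursively.
\end{pf}

\section{Lower bounds}

\subsection{Affine maps as super-operators}

Let $\tq$ consist of $n$ qubits and let $k\le4^n-2$. Choose distinct non-identity tensor products of Pauli matrices $\sigma_0,\dots,\sigma_k$ on $\tq$, and put $\rho(v)=2^{-n}(I+\sum_jv_j\sigma_j)$. A state \emph{represents} $z\in\mathbb Q^k$ if it equals $\rho(\lambda(1,z))$ for some $\lambda>0$.

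For a rational matrix $(M_{ij})_{0\le i,j\le k}$, put $\varepsilon=1/(1+\sum_{i,j}|M_{ij}|)$ and
\[
\cE_M(\rho)=2^{-n}\Bigl(\tr(\rho)\,I+\varepsilon\sum_{i,j}M_{ij}\,\tr(\sigma_j\rho)\,\sigma_i\Bigr).
\]
This map preserves the trace. It is completely positive, since its Choi operator $2^{-n}(I+\varepsilon\sum_{i,j}M_{ij}\,\sigma_j^T\otimes\sigma_i)$ is positive. It sends $\rho(v)$ to $\rho(\varepsilon Mv)$. We use three constructions.
\begin{itemize}
\item For a rational affine map $\varphi$ of $\mathbb Q^k$, the prefix $\cE_\varphi$ applies $\cE_M$ to $\tq$, where $M(1,z)=(1,\varphi(z))$. It turns a state representing $z$ into one representing $\varphi(z)$.
\item The prefix $\Init$ replaces the state of $\tq$ by a fixed rational state representing a chosen initial point.
\item For a rational affine function $\ell:\mathbb Q^k\to\mathbb Q$, the process $T_\ell$ is $\cE_M[\tq].\nil$, where $M(1,z)=(\ell(z),0,\dots,0)$. For $\ell=0$ we get $T_0$, which always ends in the state $I/2^n$.
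\end{itemize}

Our processes begin with $\Init$ and have no quantum input. After the first step, their states therefore have the form $\rho\otimes\eta$ with $\rho$ on $\tq$. We abbreviate $\cf P{\rho\otimes\eta}$ to $\cf P\rho$. In a pair of configurations, $\eta$ is the same on both sides, and in the bisimulations that we exhibit it ranges over all states. Operations of the environment only change $\eta$. On reaching $\nil$, the qubits $\tq$ become part of the environment. Hence, if $\rho$ represents $z$, then for every state $\rho'$,
\begin{equation}\label{eq:test}
\cf{T_\ell}\rho\asymp_o\cf{T_0}{\rho'}\iff\ell(z)=0 .
\end{equation}

All constants below have the parameter list $\tq$, which we omit. Prefixes such as $\go$, $\nxt$ and $\test$ stand for outputs of $0$ on distinct classical channels.

\subsection{Strong bisimilarity}

\begin{theorem}\label{thm:strong}
Strong open bisimilarity of finite-control processes is \Ack-complete. For each fixed $n\ge2$, its restriction to width at most $n$ is $\mathbf F_{4^n-2}$-hard and belongs to $\mathbf F_{8\cdot4^n+4}$.
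\end{theorem}
\begin{pf}
The upper bounds are Theorem~\ref{thm:alg}. Take a machine as in Theorem~\ref{thm:machines}(1), with $k\le4^n-2$ counters and target location $l_f$. For an edge $e$ operating on counter $j$, let $\varphi_e$ be its effect on $\mathbb Z^k$, with the positivity condition of a decrement ignored. Let $\ell_e(z)=z_j+1$. For $z\in\mathbb N^k$, the edge is enabled at $z$ exactly when $\ell_e(\varphi_e(z))\ne0$.

Write $[A,B]$ for $\nxt.A+\test.B$. Summing over the edges $e$ from $l$, with $l'$ the target of $e$, define
\begin{align*}
L_l&\define\textstyle\sum_e\go_e.\cE_{\varphi_e}.\bigl(\tau.[L_{l'},T_{\ell_e}]+\tau.[R_{l'},T_0]\bigr),\\
R_l&\define\textstyle\sum_e\go_e.\cE_{\varphi_e}.\bigl(\tau.[L_{l'},T_0]+\tau.[R_{l'},T_{\ell_e}]\bigr),
\end{align*}
and add the summand $\mathit{stop}.\nil$ to $L_{l_f}$ only. The initial point is $0$. We show that $\Init.L_{l_0}\sim_o\Init.R_{l_0}$ if and only if $l_f$ is unreachable.

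Suppose that $\cf{L_l}\rho\sim_o\cf{R_l}\rho$, where $\rho$ represents $z\in\mathbb N^k$, and let $e$ be enabled at $z$. The steps $\go_e$ and $\cE_{\varphi_e}$ have unique answers, and lead to a state $\rho'$ representing $\varphi_e(z)$. In this state, $[L_{l'},T_{\ell_e}]$ must be bisimilar to $[L_{l'},T_0]$ or to $[R_{l'},T_{\ell_e}]$. The first case is excluded by~\eqref{eq:test}. The second gives $\cf{L_{l'}}{\rho'}\sim_o\cf{R_{l'}}{\rho'}$. So bisimilarity propagates along every run. It fails at $l_f$, which is therefore unreachable.

Conversely, suppose that $l_f$ is unreachable. Relate the two initial processes in every common state. For each reachable configuration $(l,z)$ of the machine and each $\rho$ representing $z$, relate $\cf{L_l}\rho$ to $\cf{R_l}\rho$. Also relate the pairs obtained from these by $\go_e$, and then by $\cE_{\varphi_e}$. It remains to match the two $\tau$-summands, in a common state representing $\varphi_e(z)$.
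\begin{itemize}
\item If $e$ is disabled at $z$, match the summands with the same first component. They are bisimilar by~\eqref{eq:test}.
\item If $e$ is enabled at $z$, match and relate the summands with the same second component. Their $\test$ moves give identical configurations, and their $\nxt$ moves give the pair for the reachable configuration $(l',\varphi_e(z))$.
\end{itemize}
The symmetric closure of this relation, together with $\sim_o$, is an open bisimulation. The instance has width $n$, so Theorem~\ref{thm:machines}(1) gives both lower bounds.
\end{pf}

\subsection{Weak bisimilarity}

\begin{theorem}\label{thm:weak}
Weak open bisimilarity of finite-control processes is $\Sigma^1_1$-complete. Hardness holds for width $1$, without measurement, input or parallel composition.
\end{theorem}
\begin{pf}
\emph{Membership.} Call a snapshot \emph{effective} if its numerals are rational and its matrix is algebraic. Effective snapshots form a recursive set, closed under symbolic transitions whose actions carry rational values. We claim that $P\approx_sQ$ if and only if the two initial snapshots are related by some relation $\cS$ on effective snapshots that satisfies Definition~\ref{def:sym} for these actions. In one direction, restrict $\approx_s$. In the other, close $\cS$ under the symmetries that fix $\qVar$ pointwise. The result is a symbolic bisimulation, because any input value can be moved to a rational by a symmetry fixing finitely many given rationals.

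For a given number of steps, the existence of a weak response related to a given distribution is a finite linear feasibility problem. It has algebraic coefficients and depends on a finite part of $\cS$. So the condition on $\cS$ is arithmetical, and membership follows from Theorem~\ref{thm:main}.

\emph{The reduction.} Take a machine as in Theorem~\ref{thm:machines}(2). Code its counter values $z_1,z_2,\dots$ by $x=2^{z_1}3^{z_2}\cdots$. One qubit represents points $(x,y)\in\mathbb Q^2$, and the initial point is $(1,0)$. Replace each edge from $l$ to $l'$, operating on the counter with prime $p$, by the following \emph{rules} $(l,\varphi,\chi,l')$:
\[
\begin{array}{l|l|l}
\text{edge}&\varphi(x,y)&\chi(x,y)\\ \hline
\text{increment}&(px,\,0)&(x,\,y)\\
\text{guess}&(x,\,0)&(px,\,0)\\
\text{decrement}&(x/p,\,x/p)&(x,\,y-1)\\
\text{zero test, one rule for each }1\le r<p&(x,\,x-r)&(x,\,y-p)
\end{array}
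\]
If $x$ is a code, then the machine can step from $(l,x)$ to $(l',x')$ exactly when $\chi^j\varphi(x,0)=(x',0)$ for some rule $(l,\varphi,\chi,l')$ and some $j\ge0$. For the last two rows, this is because $y$ reaches $0$ exactly when $p$ divides $x$, or when $x\equiv r\pmod p$, respectively.

Let $e=(l,\varphi,\chi,l')$ range over the rules from $l$, and let $\theta$ range over all affine maps in the rules. Write $T_y$ for the test with $\ell(x,y)=y$. Define
\begin{align*}
R_l&\define\textstyle\sum_e\go.\cE_\varphi.W_e,&
L_l&\define\textstyle\go.U+\sum_e\go.\cE_\varphi.W_e,\\
W_e&\define\cE_\chi.W_e+\tau.Y_{l'},&
G&\define\textstyle\sum_\theta\cE_\theta.G+\sum_l\tau.L_l,\\
Y_l&\define\nxt.\Init.G+\test.T_y+\nxt.R_l,&
U&\define\nxt.\Init.G+\test.T_0 .
\end{align*}
We show that $\Init.L_{l_0}\approx_o\Init.R_{l_0}$ if and only if the machine has an infinite run. All transitions lead to point distributions. If a point distribution is related to a response, then it is related to every configuration in the support of that response. So we may take responses to be ordinary paths.

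\emph{A run gives a bisimulation.} Let $(l_i,x_i)_{i\ge0}$ be an infinite run. Let $\rho_0$ be the state prepared by $\Init$. Obtain $\rho_{i+1}$ from $\rho_i$ by applying $\cE_\varphi$ and the appropriate number of copies of $\cE_\chi$, so that $\rho_i$ represents $(x_i,0)$. Relate the two initial processes in every common state, and for all $i$ relate
\[
\cf{L_{l_i}}{\rho_i}\ \text{ to }\ \cf{R_{l_i}}{\rho_i},\qquad
\cf U{\rho_i}\ \text{ to }\ \cf{Y_{l_{i+1}}}{\rho_{i+1}} .
\]
In the first pair, the move to $U$ is answered by $\go$ and a silent path to $\cf{Y_{l_{i+1}}}{\rho_{i+1}}$. The other moves are copied. In the second pair, the $\test$ moves match by~\eqref{eq:test}, and the moves to $\Init.G$ match because $\Init$ erases the state. The move to $\cf{R_{l_{i+1}}}{\rho_{i+1}}$ is answered as follows: $U$ performs $\nxt$ and $\Init$, rebuilds $\rho_{i+1}$ silently in $G$, and enters $L_{l_{i+1}}$. So the symmetric closure of this relation, together with $\approx_o$, is a weak open bisimulation.

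\emph{A bisimulation gives a run.} We use the following consequence of the definition:
\begin{quote}
$(*)$ If $\cC\approx_o\cD$ and $\cC$ has no $\tau$-transition, then $\cC\approx_o\cD'$ for every $\cD'$ reachable from $\cD$ by $\tau$-transitions.
\end{quote}
Call a machine configuration $(l,x)$ \emph{good} if $\cf{R_l}\rho\approx_o\cf{L_{l^*}}\sigma$ for some $\rho$ representing $(x,0)$, some location $l^*$ and some state $\sigma$. Suppose that the initial processes are bisimilar. Let the right-hand one perform $\Init$, and extend the answer by $(*)$. This shows that $(l_0,1)$ is good. It remains to prove that every good $(l,x)$ has a good successor.

The configuration $\cf{R_l}\rho$ must answer the move from $\cf{L_{l^*}}\sigma$ to $\cf U\sigma$. Since $U$ has no $\tau$-move, $(*)$ lets us extend the answer until
\[
\cf U\sigma\approx_o\cf{Y_{l'}}{\rho'},
\]
where $\rho'$ represents $(x',y')=\chi^j\varphi(x,0)$ for some rule $(l,\varphi,\chi,l')$ and some $j$. The $\test$ move of $U$ can only be answered by stopping at $T_y$, since $\qv(\nil)$ is empty. So $y'=0$ by~\eqref{eq:test}, and $(l',x')$ is a successor of $(l,x)$.

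Next, $\cf U\sigma$ must answer the move from $\cf{Y_{l'}}{\rho'}$ to $\cf{R_{l'}}{\rho'}$. The answer ends at $\Init.G$, at $G$, or at one of the constants $L$. Since $R_{l'}$ has no $\tau$-move, $(*)$ lets us extend it to one of the constants $L$. Hence $(l',x')$ is good.
\end{pf}

In particular, neither weak open bisimilarity nor its complement has a sound and complete recursively enumerable proof system, even for sequential processes on one qubit.

\section{Conclusion and further work}

For all qCCS processes, strong and weak open bisimilarity can be tested against a single passive environment, which provides entangled qubits and never operates on them. For finite-control processes, this leads to a decision procedure in the strong case whose Ackermannian cost is unavoidable. In the weak case it leads to a decision procedure without recursion, while with recursion the problem is highly undecidable.

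Two questions remain. For a fixed width $n\ge2$, we have located strong bisimilarity between the levels $4^n-2$ and $8\cdot4^n+4$, but we have not determined the exact level. Also, our proofs use the fact that related configurations have equal environments, so that post-selection changes their weights in the same way. It would be interesting to know what survives for the distribution-based and scheduler-based equivalences of~\cite{FY15,CGLT26}, which compare environments only on average.

\end{document}
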